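\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{accents}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\bivec}[1]{\accentset{\leftrightarrow}{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\title{A short induction for zero-sum cycles in complete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
M\'esz\'aros and Steiner proved that a complete digraph on $8|A|$ vertices whose arcs are labelled by a non-trivial finite Abelian group $A$ contains a directed cycle with label sum zero. We give a one-paragraph proof, with $2|A|$ in place of $8|A|$. It is an induction on the number of vertices, and its only step is to ask whether two sets of path sums are equal. It uses no relabelling, no subgroups and no enumeration.

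A second induction, independent of the first, lowers the bound to $|A|+1$, which is exact for cyclic groups. For groups of even order this bound had been announced, but to our knowledge no proof has appeared.
\end{abstract}

\section{Introduction}

In zero-sum Ramsey theory one labels the parts of a large structure by group elements and looks for a substructure whose labels cancel. The subject goes back to Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ61}. In this note the structure is the complete digraph $\bivec{K}_n$, which has an arc $(u,v)$ for any two distinct vertices $u,v$, and the substructure is a directed cycle, possibly of length two.

Let $(A,+)$ be a non-trivial finite Abelian group. A labelling $w$ of the arcs of $\bivec{K}_n$ by elements of $A$ is \emph{zero-sum-free} if the labels of every directed cycle have a non-zero sum. We write $n(A)$ for the least $n\ge 2$ for which no such labelling exists.

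Alon and Krivelevich~\cite{AK21} showed that $n(\mathbb{Z}_q)=O(q\log q)$. The first linear bound, $n(A)\le 8|A|$, is the main theorem of M\'esz\'aros and Steiner~\cite{MS21}. Their proof builds a chain of triangles, relabels the arcs by switching at each step, and passes to quotients and subgroups of $A$. Two simpler proofs have been found since, both through more general problems.

Berendsohn, Boyadzhiyska and Kozma~\cite{BBK22}, and independently Akrami et al.~\cite{AACGMM22}, obtained $n(A)\le 2|A|-1$ by allowing permutations as labels (see~\cite{CSSS23} for a small improvement). The proof in~\cite{BBK22} keeps the chain and the switching, and starts again with a smaller set of values whenever the chain cannot be extended. More recently, Sivashankar~\cite{S26} deduced $n(A)<e|A|+1$ from a short counting argument for rainbow cycles. In the present setting it encodes each Hamiltonian path by its vector of partial sums, shows that this encoding is injective, and compares the resulting inequality $n!\le |A|^{n-1}$ with the estimate $n!>(n/e)^n$.

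Our main purpose is to give a direct proof of the following statement, which contains the theorem of M\'esz\'aros and Steiner.

\begin{thm}\label{thm:main1}
Every non-trivial finite Abelian group $A$ satisfies $n(A)\le 2|A|$.
\end{thm}

We show that two extra vertices always create an extra path sum. Gaining a sum from a detour through one vertex is an idea of~\cite{AK21,MS21}. The new point is that the vertex of the detour can also be visited at the \emph{start} of the path, and that one of its two uses must succeed. The induction therefore never gets stuck, which removes the switching and the recursion on $A$ of~\cite{MS21,BBK22}. It also needs none of the three steps of~\cite{S26}: the only counting fact we use is that the union of two different sets is larger than at least one of them.

The sharp bound needs more work. M\'esz\'aros and Steiner proved $n(\mathbb{Z}_p)\le\frac{3p-1}{2}$ for odd primes $p$, noted that $n(\mathbb{Z}_q)\ge q+1$, and suggested that equality holds. Diwan~\cite{D24} proved $n(\mathbb{Z}_q)\le q+2\Omega(q)$, where $\Omega(q)$ counts prime factors with multiplicity. Campbell, Gollin, Hendrey and Steiner~\cite{CGHS24} proved $n(A)\le|A|+1$ for all groups of odd order, Abelian or not. They announced the even case for a sequel, describing it as requiring a long technical analysis; as far as we know, the sequel has not appeared. We treat all Abelian groups at once, in less than a page.

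\begin{thm}\label{thm:main2}
Every non-trivial finite Abelian group $A$ satisfies $n(A)\le |A|+1$.
\end{thm}

This includes the bound of~\cite{MS21} for primes. The first step of the proof is taken from the key lemma of~\cite{CGHS24}. Counting the sums of paths with prescribed ends, and studying sets of sums that nearly agree after a translation, is also the approach of~\cite{D24}. The reduction of Alon and Krivelevich~\cite{AK21} turns Theorem~\ref{thm:main2} into a statement about minors, which for odd $q$ appears in~\cite{CGHS24}.

\begin{corollary}\label{cor:minor}
For every integer $q\ge2$, a graph with a $K_{2q+2}$-minor has a cycle of length divisible by $q$.
\end{corollary}

\section{Proofs}

In $\bivec{K}_n$, all paths and cycles are directed and repeat no vertex, and their \emph{sum} is the sum of their labels. Until the end of the proof of Theorem~\ref{thm:main2}, let $w$ be a zero-sum-free labelling of $\bivec{K}_n$ by $A$. For a vertex set $U$ and distinct $s,t\in U$, let $\Sigma_U(s,t)$ be the set of sums of paths from $s$ to $t$ with all vertices in $U$. The arc $(t,s)$ closes each such path to a cycle, which gives the following.

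\begin{obs}\label{obs:close}
We have $0\notin\Sigma_U(s,t)+w(t,s)$. In particular, $|\Sigma_U(s,t)|<|A|$.
\end{obs}

\begin{lemma}\label{lemma:main}
If $|U|=2k$, then $|\Sigma_U(s,t)|\ge k$ for all distinct $s,t\in U$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ take the arc $(s,t)$. For $k\ge2$ pick two further vertices $x,y\in U$ and put
\[
S:=\Sigma_{U\setminus\{t,y\}}(s,x),\qquad T:=w(s,y)+\Sigma_{U\setminus\{t,s\}}(y,x).
\]
Both sets consist of sums of paths from $s$ to $x$ in $U\setminus\{t\}$, and by induction both have at least $k-1$ elements.
\begin{itemize}
\item If $S\ne T$, then $|S\cup T|\ge k$. Appending the arc $(x,t)$ finishes the proof.
\item If $S=T$, then $w(s,y)\notin S+w(x,y)$ by Observation~\ref{obs:close}. So the paths defining $S$, extended by $(x,y)$, together with the single arc $(s,y)$, have at least $k$ different sums. Appending the arc $(y,t)$ finishes the proof.\qedhere
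\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
If $n=2|A|$, then Lemma~\ref{lemma:main} with $k=|A|$ contradicts Observation~\ref{obs:close}.
\end{proof}

This completes the proof of the theorem of M\'esz\'aros and Steiner. We turn to the sharp bound. The \emph{stabilizer} of a set $R\subseteq A$ is the subgroup $\{h\in A: R+h=R\}$. It does not change when $R$ is translated, and its order divides $|R|$ because $R$ is a union of its cosets.

\begin{lemma}\label{lemma:aux}
Let $R,R'\subseteq A$ satisfy $R\setminus R'=\{a\}$ and $R'\setminus R=\{b\}$. If the stabilizers of $R$ and $R'$ are both non-trivial, then they are distinct and both have order two.
\end{lemma}

\begin{proof}
Let $h$ and $h'$ be any non-zero elements of the stabilizers of $R$ and $R'$, respectively. Since $a+h\in R\setminus\{a\}\subseteq R'$, we have $a+h+h'\in R'$. On the other hand, $a+h'$ lies outside $R'\cup\{a\}\supseteq R$, so $a+h+h'\notin R$. Hence $h+h'=b-a$. As this holds for all choices of $h$ and $h'$, each stabilizer has just one non-zero element. These two elements differ, because $h+h=0\ne b-a$.
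\end{proof}

If the end of the path may be chosen, then each extra vertex creates an extra sum.

\begin{lemma}\label{lemma:sharp}
If $|U|\ge2$ and $s\in U$, then $|\Sigma_U(s,t)|\ge|U|-1$ for some $t\in U\setminus\{s\}$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, the case $|U|=2$ being trivial. Let $|U|=m+2$ with $m\ge1$, put $X:=U\setminus\{s\}$, and suppose that for every $v\in X$ the set $R_v:=\Sigma_U(s,v)$ has at most $m$ elements. For distinct $u,v\in X$ we have
\begin{equation}\label{eq:extend}
\Sigma_{U\setminus\{u\}}(s,v)+w(v,u)\ \subseteq\ R_u\cap\bigl(R_v+w(v,u)\bigr).
\end{equation}
Let $H_v$ be the stabilizer of $R_v$, and call an arc $(v,u)$ within $X$ \emph{tight} if $R_v+w(v,u)=R_u$. The ends of a tight arc have the same stabilizer, and the sum of a cycle of tight arcs lies in the common stabilizer of its vertices.

\paragraph{Claim 1.} \emph{Every $u\in X$ is entered by a tight arc, and satisfies $|R_u|=m$ and $H_u\ne\{0\}$.}

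\smallskip
By induction for $U\setminus\{u\}$, there is a vertex $v$ for which the left side of~\eqref{eq:extend} has at least $m$ elements. This forces $(v,u)$ to be tight and $|R_u|=m$. Since this holds for every $u$, we can follow tight arcs backwards from $u$ until they close a cycle. Its sum is a non-zero element of $H_u$.

\paragraph{Claim 2.} \emph{If an arc $(v,u)$ within $X$ is not tight, then $H_u\ne H_v$ and $|H_u|=|H_v|=2$.}

\smallskip
Claim~1 implies $m\ge2$. By induction for $U\setminus\{u,v\}$, the paths from $s$ to some vertex $z$ within this set have at least $m-1$ different sums. Appending $(z,v)$ shows that the left side of~\eqref{eq:extend} has at least $m-1$ elements. Thus the $m$-element sets $R_u$ and $R_v+w(v,u)$ share exactly $m-1$ elements, and Lemma~\ref{lemma:aux} applies to them.

\bigskip
Now partition $X$ according to the subgroups $H_v$, and let $Y$ be any class, with subgroup $H$. We have $|Y|\ge2$ by Claim~1, and all arcs within $Y$ are tight by Claim~2. By induction for $Y$, there are distinct $y,z\in Y$ with $|\Sigma_Y(y,z)|\ge|Y|-1$. The set $\Sigma_Y(y,z)+w(z,y)$ consists of sums of cycles of tight arcs, so it lies in $H\setminus\{0\}$. Therefore
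\[
2\le|Y|\le|H|.
\]
Since $|H|$ divides $m$ and $|X|=m+1$, we have $Y\ne X$. An arc from $Y$ to $X\setminus Y$ is not tight, so Claim~2 gives $|H|=2$. Hence $m$ is even and $|Y|=2$. But if every class has two vertices, then $|X|=m+1$ is even as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
If $n=|A|+1$, then Lemma~\ref{lemma:sharp} for the whole vertex set contradicts Observation~\ref{obs:close}.
\end{proof}

It remains to recall the reduction from~\cite{AK21}.

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Name the branch sets of the minor $B_i^-,B_i^+$ for $1\le i\le q+1$, and fix an edge $b_i^-b_i^+$ with $b_i^-\in B_i^-$ and $b_i^+\in B_i^+$. For $i\ne j$ choose a path $P_{ij}$ from $b_i^+$ to $b_j^-$ inside $B_i^+\cup B_j^-$. Label the arc $(i,j)$ of $\bivec{K}_{q+1}$ by the length of $P_{ij}$ plus one, modulo $q$. Theorem~\ref{thm:main2} provides a cycle with sum zero. The paths $P_{ij}$ belonging to its arcs are pairwise disjoint, and the edges $b_i^-b_i^+$ join them into a cycle of length divisible by $q$.
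\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main2} is exact for cyclic groups, by the following example from~\cite{MS21}. On the vertices $1,\dots,q$, give increasing arcs the label $1$ and decreasing arcs the label $0$. Each cycle has between $1$ and $q-1$ increasing arcs, so this labelling by $\mathbb{Z}_q$ is zero-sum-free. Thus $n(\mathbb{Z}_q)=q+1$ for all $q\ge2$.

\smallskip

Lemma~\ref{lemma:sharp} also confirms Conjecture~1 of~\cite{MS21}, and does so for every finite Abelian group: in a zero-sum-free labelling of $\bivec{K}_r$, the paths ending at some vertex have at least $r-1$ different non-zero sums. (The original case $A=\mathbb{Z}_p$ can already be read off from the proof of the key lemma of~\cite{CGHS24}.) To see this, regard the labels as elements of $A\times\{0\}\subseteq A\times\mathbb{Z}_2$, and add a vertex $s$ whose outgoing arcs have label $(0,0)$ and whose incoming arcs have label $(0,1)$. The new labelling is zero-sum-free, so the paths from $s$ to some vertex have at least $r$ different sums. At least $r-1$ of these are non-zero, and deleting $s$ from a path does not change its sum.

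\smallskip

Finally, the proof of Theorem~\ref{thm:main1} never changes the order in which labels are added, so it holds word for word for non-Abelian groups. Our proof of Theorem~\ref{thm:main2} does use commutativity, and we make no claim about the sharp bound for non-Abelian groups of even order. Both proofs also use that appending an arc keeps different sums different. They therefore do not cover the more general rainbow cycle problem treated in~\cite{S26}.

\begin{thebibliography}{9}

\bibitem{AACGMM22}
H.~Akrami, N.~Alon, B.~R.~Chaudhury, J.~Garg, K.~Mehlhorn and R.~Mehta,
EFX allocations: simplifications and improvements, arXiv:2205.07638 (2022).

\bibitem{AK21}
N.~Alon and M.~Krivelevich,
Divisible subdivisions, \emph{J. Graph Theory} 98 (2021), 623--629.

\bibitem{BBK22}
B.~A.~Berendsohn, S.~Boyadzhiyska and L.~Kozma,
Fixed-point cycles and EFX allocations, arXiv:2201.08753 (2022).

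\bibitem{CGHS24}
R.~Campbell, J.~P.~Gollin, K.~Hendrey and R.~Steiner,
Optimal bounds for zero-sum cycles. I. Odd order, arXiv:2406.19855 (2024).

\bibitem{CSSS23}
S.~Chashm Jahan, M.~Seddighin, S.-M.~Seyed-Javadi and M.~Sharifi,
Rainbow cycle number and EFX allocations: (almost) closing the gap, \emph{Proceedings of IJCAI} (2023).

\bibitem{D24}
A.~A.~Diwan,
Cycles of weight divisible by $k$, preprint (2024).

\bibitem{EGZ61}
P.~Erd\H{o}s, A.~Ginzburg and A.~Ziv,
Theorem in the additive number theory, \emph{Bull. Res. Council Israel} 10F (1961), 41--43.

\bibitem{MS21}
T.~M\'esz\'aros and R.~Steiner,
Zero sum cycles in complete digraphs, arXiv:2103.04359 (2021).

\bibitem{S26}
V.~Sivashankar,
A linear bound on the rainbow cycle number and approximate EFX, arXiv:2607.27455 (2026).

\end{thebibliography}

\end{document}
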